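\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{prob}{Problem}
\newtheorem{clm}{Claim}

\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\DPa}{\mathcal{DP}_{\approx}}
\newcommand{\DPl}{\mathcal{DP}_{<}}
\newcommand{\DPs}{\mathcal{DP}^{*}}
\newcommand{\eps}{\varepsilon}

\title{DP color functions and induced cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The DP color function $P_{DP}(G,m)$ of a graph $G$ is the least number of colorings of an $m$-fold cover of $G$. It is at most the chromatic polynomial $P(G,m)$, and a central problem is to decide when the two agree for all large $m$. We prove a comparison formula that holds for every graph once $m$ exceeds an absolute constant times the maximum degree $\Delta$. It expresses the logarithm of the ratio between the number of colorings of a full cover and $P(G,m)$ as a sum over the induced cycles of $G$, in which odd cycles give nonnegative terms and even cycles give nonpositive terms.

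With this formula we solve the problem for hereditary classes and for planar graphs. The two functions eventually agree on all induced subgraphs of $G$ if and only if $G$ is even-hole-free, and they then agree from $m=O(\Delta)$ on. They eventually agree on a planar graph if and only if a minimum cycle basis consists of odd cycles. For every other planar graph the inequality is eventually strict, and we find the leading term of the difference. A similar dichotomy holds for all linklessly embeddable graphs. Finally, for almost all graphs of order $n$ the two functions agree from $m=O(n)$ on.
\end{abstract}

\section{Introduction}\label{sec1}

All graphs are finite and simple, and $[m]=\{1,\dots,m\}$. For a vertex set $B$ of a graph $G$, we write $G[B]$ for the subgraph it induces and $N(B)$ for the set of vertices outside $B$ with a neighbor in $B$. A nonempty set $B$ is \emph{connected} if $G[B]$ is. The length of a cycle $C$ is $|C|$. Triangles count as induced cycles, and an \emph{even hole} is an induced cycle of even length. A \emph{theta} consists of three internally disjoint paths with the same two ends, so it contains exactly three cycles. Sums of cycles are taken in the cycle space over $\mathbb F_2$. A \emph{minimum cycle basis} is a basis of this space that consists of cycles and has least total length.

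\subsection{Counting list colorings and DP colorings}

Birkhoff's chromatic polynomial $P(G,m)$ counts the proper $m$-colorings of $G$ \cite{Bir}. Kostochka and Sidorenko \cite{KS} asked whether, for large $m$, every assignment of lists of size $m$ to the vertices admits at least $P(G,m)$ colorings. Donner \cite{Don} proved that it does. Dong and Zhang \cite{DZ} showed that $m\ge |E(G)|-1$ is enough, and Zhang and Dong \cite{ZD26} recently showed that $m\ge 23.41\Delta$ is enough, where $\Delta$ is the maximum degree.

DP coloring is a generalization of list coloring due to Dvo\v r\'ak and Postle \cite{DvP}. An \emph{$m$-fold cover} $\cH$ of $G$ gives each vertex its own set of $m$ colors, and gives each edge $uv$ a matching between the colors of $u$ and those of $v$. An \emph{$\cH$-coloring} chooses one color at each vertex so that no two chosen colors are matched. Let $P_{DP}(G,\cH)$ be the number of $\cH$-colorings. The \emph{DP color function} $P_{DP}(G,m)$ of Kaul and Mudrock \cite{KM} is the minimum of this number over all $m$-fold covers.

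A cover is \emph{full} if all its matchings are perfect. The minimum is attained by a full cover. In a full cover we name the colors of each vertex $1,\dots,m$, so that the matching on $uv$ becomes a permutation $\pi_{uv}=\pi_{vu}^{-1}$ of $[m]$, acting on the right. The cover is \emph{canonical} if the names can be chosen so that every $\pi_{uv}$ is the identity. A canonical cover has $P(G,m)$ colorings, and so $P_{DP}(G,m)\le P(G,m)$.

\subsection{Main results}

The analogue of Donner's theorem fails for DP coloring, already for even cycles. As in \cite{ZD23}, let $\DPa$ be the class of graphs with $P_{DP}(G,m)=P(G,m)$ for all large $m$, and let $\DPl$ be the class of graphs with $P_{DP}(G,m)<P(G,m)$ for all large $m$. Call $G$ \emph{$m$-rigid} if every non-canonical $m$-fold cover has more than $P(G,m)$ colorings. Let $\DPs\subseteq\DPa$ be the class of graphs that are $m$-rigid for all large $m$. Dong and Yang posed the following problem.

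\begin{prob}[{\cite[Problem 2]{DY}}]\label{prob1}
Which graphs belong to $\DPa$, and which belong to $\DPl$?
\end{prob}

They also asked whether every graph lies in one of these two classes, and whether $\DPa=\DPs$.

Chordal graphs \cite{KM} and graphs with a dominating vertex \cite{MT} belong to $\DPa$, while graphs of even girth belong to $\DPl$ \cite{KM}. Generalized theta graphs were classified in \cite{Hal}. Dong and Yang \cite{DY} gave a sufficient condition for $\DPs$ in terms of a spanning tree, and one for $\DPl$ in terms of the shortest cycles through an edge. Zhang and Dong \cite{ZD23} weakened both conditions, and placed all plane near-triangulations in $\DPs$. Kaul, Mudrock, Sharma and Ullyot \cite{KMSU} determined $P_{DP}(G,m)$ for bipartite $G$ and large $m$, and found the leading term of $P(G,m)-P_{DP}(G,m)$ for graphs of even girth. For independent sets in covers of bipartite graphs, see also Watanabe \cite{Wat}.

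Our main result applies to all graphs, in a range of $m$ that does not depend on the number of vertices or edges. In a full cover, the \emph{holonomy} of a walk is the product of the permutations $\pi_{uv}$ along it. The \emph{defect} $d(W)$ of a closed walk $W$ is the number of points moved by its holonomy. For a cycle, the defect does not depend on the starting vertex, the direction or the names of the colors. Throughout the article,
\[
K=10^{13}.
\]

\begin{theo}\label{th1}
Let $G$ have maximum degree at most $\Delta$, where $\Delta\ge1$, and let $m\ge K\Delta$. For every full $m$-fold cover $\cH$ of $G$,
\begin{equation}\label{main}
\log\frac{P_{DP}(G,\cH)}{P(G,m)}=\sum_{D}(-1)^{|D|+1}\,\theta_D\,\frac{d(D)}{m^{|D|}},
\end{equation}
where $D$ runs over the induced cycles of $G$, and the $\theta_D$ are positive numbers, depending on $\cH$, with $|\log\theta_D|\le K|D|\Delta/m$.
\end{theo}

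The formula has no error term, so every induced cycle contributes with a known sign, however long it is. We have not tried to optimize $K$. A bound linear in $\Delta$ is necessary, since $P(K_{\Delta+1},\Delta)=0$.

The first consequence solves Problem~\ref{prob1} for classes closed under taking induced subgraphs.

\begin{theo}\label{th2}
For a graph $G$ with maximum degree $\Delta\ge1$, the following are equivalent:
\begin{enumerate}
\item[(i)] $G$ has no even hole;
\item[(ii)] every induced subgraph of $G$ belongs to $\DPa$;
\item[(iii)] every induced subgraph of $G$ is $m$-rigid for all $m\ge K\Delta$.
\end{enumerate}
In particular, $P_{DP}(G,m)=P(G,m)$ whenever $G$ has no even hole and $m\ge K\Delta$.
\end{theo}

An even hole need not prevent equality, because shorter cycles may control its defect. For a connected graph $G$, let $X_\ell(G)$ be the $2$-complex obtained by attaching a disc along every cycle of length less than $\ell$. Let $\Gamma_\ell(G)$ be its fundamental group. (These groups also arise in the theory of local coverings \cite{DJKK}.) A cycle of length $\ell$ is \emph{essential} if it is not null-homotopic in $X_\ell(G)$. It is \emph{detectable} if some homomorphism from $\Gamma_\ell(G)$ to a finite group sends it to a nontrivial element. Essential cycles are induced. A cycle that is not a sum of shorter cycles is detectable, through the group of order two.

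\begin{theo}\label{th3}
Let $G$ be a connected graph of order $n$.
\begin{enumerate}
\item[(i)] If $G$ has no essential even cycle, then $G\in\DPs$.
\item[(ii)] If $G$ has a detectable even cycle, then $G\in\DPl$.
\item[(iii)] Suppose that the shortest essential even cycles have length $\ell$, that there are $N$ of them, and that all of them are detectable. Then, as $m\to\infty$,
\begin{equation}\label{gap}
P(G,m)-P_{DP}(G,m)=Nm^{n-\ell+1}+O(m^{n-\ell}).
\end{equation}
\end{enumerate}
\end{theo}

This contains the sufficient conditions of \cite{DY,MT,ZD23} and the even-girth formula of \cite{KMSU}; see Section~\ref{sec3}. It says nothing about graphs that have an essential even cycle but no detectable one, so we do not solve Problem~\ref{prob1} for all graphs. The next two theorems show that this case does not occur in two large classes.

\begin{theo}\label{th4}
In a connected planar graph $G$, a cycle is essential if and only if it is not a sum of shorter cycles. Consequently, if a minimum cycle basis of $G$ consists of odd cycles, then $G\in\DPs$. Otherwise $G\in\DPl$ and \eqref{gap} holds.
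\end{theo}

A minimum cycle basis can be found in polynomial time \cite{Hor}, so Problem~\ref{prob1} can be decided in polynomial time for planar graphs.

A graph is \emph{linklessly embeddable} if it embeds in $3$-space with no two disjoint cycles linked. This class contains every graph that becomes planar after one vertex is deleted.

\begin{theo}\label{th5}
In a connected linklessly embeddable graph $G$, every essential cycle is detectable. Consequently, if $G$ has no essential even cycle, then $G\in\DPs$. Otherwise $G\in\DPl$ and \eqref{gap} holds.
\end{theo}

Thus both further questions of Dong and Yang have positive answers in this class.

Our last result bounds the point from which equality holds in dense graphs. Such thresholds were studied for joins in \cite{Bec}, and part (ii) is a quantitative form of the theorem of Mudrock and Thomason \cite{MT}.

\begin{theo}\label{th6}
\begin{enumerate}
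\item[(i)] Almost all graphs of order $n$ are $m$-rigid for every $m\ge Kn$.
\item[(ii)] A graph of order $n$ with $p\ge1$ dominating vertices is $m$-rigid for every $m\ge Kn^2/p$. The order $n^2/p$ is best possible when $p/n$ is at most a small absolute constant.
\end{enumerate}
\end{theo}

Theorem~\ref{th1} is proved in Section~\ref{sec2}, Theorems~\ref{th2} and~\ref{th3} in Section~\ref{sec3}, Theorems~\ref{th4} and~\ref{th5} in Section~\ref{sec4}, and Theorem~\ref{th6} in Section~\ref{sec5}.

\section{Proof of Theorem~\ref{th1}}\label{sec2}

We use the expansion over vertex sets from Sokal's work on chromatic roots \cite{Sok}, together with the grouping of edge sets by spanning trees that goes back to Penrose \cite{Pen}. We interpolate between the weights of two such expansions, as Zhang and Dong \cite{ZD26} did for list colorings.

For lists, the main terms come from single edges. Here they come from cycles of any length, and the terms coming from slightly larger vertex sets may together be exponentially larger in absolute value. The new step is Proposition~\ref{key}. It shows that on a vertex set not much larger than a cycle, the cover behaves like a $2$-fold cover, for which the troublesome terms can be summed exactly.

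In this section $G=(V,E)$, $\Delta$, $m$ and $\cH$ are as in Theorem~\ref{th1}, and $\eps=\Delta/m\le10^{-13}$.

\subsection{Preliminaries}

The number of points moved by a permutation is invariant under conjugation and inversion, and is subadditive under products. Hence the following holds in every full cover.
\begin{enumerate}
\item[(D1)] If a closed walk $W$ is, in the fundamental group of $G$, a product of conjugates of $W_1^{\pm1},\dots,W_r^{\pm1}$, then $d(W)\le\sum_i d(W_i)$. In particular, the defect of a cycle in a theta is at most the sum of the other two defects.
\end{enumerate}
By repeatedly splitting along chords, we bound $d(C)$ by the sum of the defects of at most $|C|-2$ induced cycles. This gives a second fact.
\begin{enumerate}
\item[(D2)] For every cycle $C$ there is an induced cycle $D$ with $V(D)\subseteq V(C)$ and $d(C)\le |C|\,d(D)$.
\end{enumerate}

Let $t(U)$ be the number of spanning trees of $G[U]$. For $\emptyset\ne R\subseteq U$, let $t(U/R)$ be the number of spanning forests of $G[U]$ in which every component has exactly one vertex in $R$. Thus $t(U/\{v\})=t(U)$.

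\begin{lem}\label{trees}
If $\emptyset\ne R\subseteq V$ and $0\le y\le1/(3\Delta)$, then
\[
\sum_{U\supseteq R}t(U/R)\,y^{|U\setminus R|}\le\exp(2\Delta y|R|).
\]
\end{lem}

\begin{proof}
Let $T_h$ be the maximum over $v\in V$ of $\sum_T y^{|E(T)|}$, where $T$ runs over the subtrees of $G$ with root $v$ and height at most $h$. Then $T_0=1$ and $T_{h+1}\le(1+yT_h)^\Delta\le\exp(\Delta yT_h)$. Since $\exp(2\Delta y)\le2$, induction gives $T_h\le\exp(2\Delta y)$ for all $h$. A forest counted by $t(U/R)$ has $|U\setminus R|$ edges and consists of one rooted tree for each vertex of $R$. The bound follows.
\end{proof}

For a real function $z$ on the nonempty subsets of $V$, and for $W\subseteq V$, put
\[
\Xi_z(W)=\sum_{\cQ}\prod_{Q\in\cQ}z(Q),
\]
where $\cQ$ runs over the partitions of $W$. In particular $\Xi_z(\emptyset)=1$. If $z_s=z+sz'$, then
\begin{equation}\label{deriv}
\frac{d}{ds}\,\Xi_{z_s}(W)=\sum_{\emptyset\ne U\subseteq W}z'(U)\,\Xi_{z_s}(W\setminus U).
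\end{equation}
Call $z$ \emph{admissible} if $m-2\le z(\{v\})\le m$ for all $v$, and $|z(U)|\le m\,t(U)$ for all $U$. Convex combinations of admissible functions are admissible.

\begin{lem}\label{ratio}
If $z$ is admissible and $U\subseteq W\subseteq V$, then $\Xi_z(W)>0$ and
\[
m^{-|U|}\exp(-8\eps|U|)\le\frac{\Xi_z(W\setminus U)}{\Xi_z(W)}\le m^{-|U|}\exp(8\eps|U|)\le(2/m)^{|U|}.
\]
\end{lem}

\begin{proof}
It suffices to prove, by induction on $|W|$, that $\Xi_z(W)/\Xi_z(W\setminus\{v\})$ is within $7\Delta$ of $m$ for each $v\in W$. We have
\[
\Xi_z(W)=\sum_{v\in U\subseteq W}z(U)\,\Xi_z(W\setminus U).
\]
By induction, $0<\Xi_z(W\setminus U)/\Xi_z(W\setminus\{v\})\le(2/m)^{|U|-1}$ for these sets $U$. So Lemma~\ref{trees} gives
\[
\left|\frac{\Xi_z(W)}{\Xi_z(W\setminus\{v\})}-m\right|
\le2+m\sum_{U\ni v,\ |U|\ge2}t(U)(2/m)^{|U|-1}
\le2+m(\exp(4\eps)-1)\le7\Delta.\qedhere
\]
\end{proof}

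For a connected graph $(U,A)$ with $A\subseteq E(G[U])$, let $f(U,A)$ be the number of ways to choose one color at each vertex of $U$ so that the chosen colors are matched along every edge of $A$. Put
\[
w(U)=\sum_A(-1)^{|A|}f(U,A),\qquad
\mu(U)=\sum_A(-1)^{|A|},\qquad
\delta(U)=w(U)-m\mu(U),
\]
where $A$ runs over the subsets of $E(G[U])$ for which $(U,A)$ is connected. All three numbers vanish if $U$ is not connected. Apply inclusion--exclusion over the edges, and group the edge sets by the vertex sets of their components. This gives
\begin{equation}\label{poly}
P_{DP}(G,\cH)=\Xi_w(V),\qquad P(G,m)=\Xi_{m\mu}(V).
\end{equation}

Fix a total order on $E$ and a root in each connected set $U$. Let $\tau$ be a spanning tree of $G[U]$, and let $e$ be an edge of $G[U]$ outside $\tau$. Write $C_{\tau,e}$ for the fundamental cycle of $e$. Consider the closed walk that goes from the root along $\tau$, crosses $e$, and returns along $\tau$. Let $S_{\tau,e}\subseteq[m]$ be the set of points moved by its holonomy. Then $|S_{\tau,e}|=d(C_{\tau,e})$. Let $Y(\tau)$ be the set of those edges $e$ that are the largest edge of $C_{\tau,e}$.

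\begin{lem}\label{treeform}
For a connected set $U$ with $|U|=k$,
\[
\mu(U)=(-1)^{k-1}\,|\{\tau:Y(\tau)=\emptyset\}|,\qquad
\delta(U)=(-1)^{k-1}\sum_{\tau:\,Y(\tau)\ne\emptyset}\ \Bigl|\bigcap_{e\in Y(\tau)}S_{\tau,e}\Bigr|,
\]
where $\tau$ runs over the spanning trees of $G[U]$.
\end{lem}

\begin{proof}
A connected graph $(U,A)$ has $\tau$ as its minimum spanning tree exactly when $A=\tau\cup Y$ with $Y\subseteq Y(\tau)$. A choice of colors that is matched along $\tau$ is determined by the color $i$ of the root. It is matched along $e$ exactly when $i\notin S_{\tau,e}$. Summing over $Y$, we see that $\tau$ contributes to $w(U)$ the amount $(-1)^{k-1}$ times the number of $i\in[m]$ that lie in $S_{\tau,e}$ for every $e\in Y(\tau)$. For a canonical cover, all the sets $S_{\tau,e}$ are empty and $w=m\mu$. Both formulas follow.
\end{proof}

Note that \eqref{poly} and Lemma~\ref{treeform} hold for full covers of any graph with any number of colors. We shall also use them with two colors.

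\subsection{Long and short cycles}

For a connected set $B$, define
\[
a(B)=
\begin{cases}
\phantom{-}\min\{d(D):D\text{ is an induced odd cycle of }G[B]\},&\text{if $G[B]$ is not bipartite},\\
-\max\{d(D):D\text{ is an induced cycle of }G[B]\},&\text{if $G[B]$ is bipartite},
\end{cases}
\]
with $a(B)=0$ if $G[B]$ is a tree. For $U\supseteq B$, define
\[
\psi_B(U)=\sum_{\cQ}\prod_{Q\in\cQ}\bigl(-2\mu(Q)\bigr),
\]
where $\cQ$ runs over the partitions of $U\setminus B$ in which every part meets $N(B)$. Thus $\psi_B(B)=1$. From now on, $B$ always denotes a connected set. Define the remainder $\xi(U)$ by
\begin{equation}\label{xi}
\delta(U)=\sum_{B\subseteq U}a(B)\psi_B(U)+\xi(U).
\end{equation}
If $U$ is not connected, then $\delta(U)$ and all $\psi_B(U)$ vanish, and so $\xi(U)=0$.

Let $U$ be connected, with $|U|=k$. A cycle of $G[U]$ is \emph{long} if its length exceeds $2(k+1)/3$, and \emph{short} otherwise. Let $\eta(U)$ be the largest defect of a short cycle of $G[U]$, or $0$ if there is no short cycle. The next proposition says that the defects of long cycles do not enter the bound on the remainder.

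\begin{pro}\label{key}
For every connected set $U$ with $|U|=k$, we have $|\xi(U)|\le4k\,3^k\,\eta(U)\,t(U)$.
\end{pro}

\begin{proof}
We may assume that $G[U]$ has a cycle. All cycles, thetas and spanning trees below are those of $G[U]$. Write $\eta=\eta(U)$, and let $d^*$ be the largest defect of a cycle.

Any two long cycles share at least two vertices. A theta has at most $k+1$ edges, each lying on two of its cycles, so no theta has three long cycles.

\begin{clm}\label{c1}
$\sum_{B\subseteq U}|\psi_B(U)|\le3^k\,t(U)$.
\end{clm}

Fix $B$ and a spanning tree of $G[B]$. Take a partition $\cQ$ as in the definition of $\psi_B(U)$, and a spanning tree of each part. Join each part to $B$ by the least edge between them. The result is a spanning tree of $G[U]$ from which the choices can be recovered. Since $|\mu(Q)|\le t(Q)$, we get $|\psi_B(U)|\le2^{|U\setminus B|}t(U)$. Summing over $B$ proves the claim.

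\begin{clm}\label{c2}
If $C_{\tau,e}$ and $C_{\tau,g}$ are distinct long cycles, then their union is a theta whose third cycle is short. Moreover, $S_{\tau,e}$ and $S_{\tau,g}$ differ in at most $\eta$ points.
\end{clm}

The two cycles meet in a path of $\tau$ with at least one edge. So they form a theta, and its third cycle is short. Start both cycles at the same end of the common path, and traverse this path first. Their holonomies are then $\alpha\beta$ and $\alpha\beta'$, where $\beta^{-1}\beta'$ is a holonomy of the third cycle. Hence they take different values on at most $\eta$ points. Moving the starting point to the root along $\tau$ conjugates both by the same permutation, and reversing a walk does not change the set of moved points. This proves the claim.

We shall use the following standard facts about exchanges. Let $\tau'=\tau+e-e'$ be a spanning tree. Then every fundamental cycle of $\tau'$ is either a fundamental cycle of $\tau$, or the third cycle of a theta $C_{\tau,e}\cup C_{\tau,g}$. Any two spanning trees are joined by at most $k-1$ such exchanges, and every cycle is a fundamental cycle of some spanning tree.

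\begin{clm}\label{c3}
Every long cycle $C$ satisfies $d^*-k\eta\le d(C)\le d^*$.
\end{clm}

Let $d(\tau)$ be the largest defect of a fundamental cycle of $\tau$. Consider the third cycle of a theta $C_{\tau,e}\cup C_{\tau,g}$. Either it is short, or one of the other two cycles is short. In both cases its defect is at most $d(\tau)+\eta$, by (D1). So an exchange alters $d(\tau)$ by at most $\eta$, and $d(\tau)\ge d^*-(k-1)\eta$ for every $\tau$.

Now choose $\tau$ so that $C$ is one of its fundamental cycles. If $d(\tau)$ is attained by a long cycle, then $d(C)\ge d(\tau)-\eta$ by Claim~\ref{c2}. Otherwise $d(\tau)\le\eta$, and the same inequality is trivial. This proves the claim.

\medskip\noindent{\bf Case 1}: some theta has exactly one long cycle.

This long cycle has defect at most $2\eta$, so $d^*\le(k+2)\eta$ by Claim~\ref{c3}. We have $|a(B)|\le d^*$ for all $B\subseteq U$, and $|\delta(U)|\le d^*t(U)$ by Lemma~\ref{treeform}. Claim~\ref{c1} now gives $|\xi(U)|\le(k+2)(1+3^k)\eta\,t(U)$, which suffices.

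\medskip\noindent{\bf Case 2}: every theta has an even number of long cycles.

The next claim is an instance of Zaslavsky's characterization of signed graphs \cite{Zas}.

\begin{clm}\label{c4}
There is a full $2$-fold cover $\cK$ of $G[U]$ in which a cycle has nontrivial holonomy if and only if it is long.
\end{clm}

Fix a spanning tree $\tau$. Put the transposition on the edges $e\notin\tau$ for which $C_{\tau,e}$ is long, and the identity on all other edges. The assertion holds for the fundamental cycles of $\tau$. Every theta has an even number of long cycles and an even number of cycles with nontrivial holonomy. So the assertion passes from one spanning tree to the next under an exchange, and hence holds for all cycles.

\medskip
For $B\subseteq U$, put
\[
\kappa(B)=
\begin{cases}
\phantom{-}1,&\text{if $G[B]$ has an odd cycle and all its odd cycles are long},\\
-1,&\text{if $G[B]$ is bipartite and has a long cycle},\\
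\phantom{-}0,&\text{otherwise}.
\end{cases}
\]

\begin{clm}\label{c5}
The number of $\cK$-colorings of $G[B]$ is $P(G[B],2)+2\kappa(B)$.
\end{clm}

The graph $G[B]$ has two $\cK$-colorings if its odd cycles are exactly its long cycles, and none otherwise. It is enough to test this condition on the fundamental cycles of one spanning tree of $G[B]$. The claim is immediate if $G[B]$ is bipartite or has a short odd cycle.

In the remaining case $\kappa(B)=1$, and all short cycles of $G[B]$ are even. Extend a spanning tree of $G[B]$ to one of $G[U]$. By Claim~\ref{c2}, all long fundamental cycles in $G[B]$ have the same parity. They are odd, because $G[B]$ is not bipartite. So $G[B]$ has two $\cK$-colorings, as claimed.

\medskip
Let $\nu$ be the number of spanning trees $\tau$ such that $Y(\tau)\ne\emptyset$ and $C_{\tau,e}$ is long for every $e\in Y(\tau)$. The following identity comes from comparing two $2$-fold covers component by component. Similar arguments give identities for independence polynomials; see Bencs \cite{Ben}.

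\begin{clm}\label{c6}
$(-1)^{k-1}\nu=\sum_{B\subseteq U}\kappa(B)\psi_B(U)$.
\end{clm}

Work in the algebra $\mathbb R[x_u:u\in U]/(x_u^2:u\in U)$, and write $x^W=\prod_{u\in W}x_u$. Let $w'$ be the function $w$ of the cover $\cK$. Put
\[
I=\exp\Bigl(\sum_{\emptyset\ne Q\subseteq U}w'(Q)x^Q\Bigr),\qquad
I_0=\exp\Bigl(2\sum_{\emptyset\ne Q\subseteq U}\mu(Q)x^Q\Bigr).
\]
By \eqref{poly}, the coefficient of $x^W$ in $I$ is the number of $\cK$-colorings of $G[W]$, and its coefficient in $I_0$ is $P(G[W],2)$. Both numbers are multiplicative over components.

Any two sets $B$ with $\kappa(B)\ne0$ intersect, since each contains a long cycle. So at most one component of $G[W]$ is such a set, and Claim~\ref{c5} gives
\[
I-I_0=2\sum_{B\subseteq U}\kappa(B)\,x^B\exp\Bigl(2\sum_{\emptyset\ne Q\subseteq U\setminus(B\cup N(B))}\mu(Q)x^Q\Bigr).
\]
Divide by $I_0$, and note that $x^Bx^Q=0$ whenever $Q$ meets $B$. We obtain $I/I_0=1+y$, where
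\[
y=2\sum_{B\subseteq U}\kappa(B)\,x^B\exp\Bigl(-2\sum_{Q\subseteq U\setminus B,\ Q\cap N(B)\ne\emptyset}\mu(Q)x^Q\Bigr).
\]
The intersection property also gives $y^2=0$. Hence
\[
y=\log(I/I_0)=\sum_Q\bigl(w'(Q)-2\mu(Q)\bigr)x^Q.
\]
The coefficient of $x^U$ in $y$ is $2\sum_B\kappa(B)\psi_B(U)$. By Lemma~\ref{treeform} applied to $\cK$, its coefficient on the right is $2(-1)^{k-1}\nu$. This proves the claim.

\medskip
It remains to compare $\cH$ with $\cK$. Consider a spanning tree $\tau$ with $Y(\tau)\ne\emptyset$. If it is not counted by $\nu$, then $|\bigcap_{e\in Y(\tau)}S_{\tau,e}|\le\eta$. If it is counted by $\nu$, then by Claims~\ref{c2} and~\ref{c3} the size of this intersection lies between $d^*-k\eta-\binom k2\eta$ and $d^*$. So Lemma~\ref{treeform} gives
\begin{equation}\label{est1}
|\delta(U)-(-1)^{k-1}\nu d^*|\le k^2\eta\,t(U).
\end{equation}

We also claim that, for every $B\subseteq U$,
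\begin{equation}\label{est2}
|a(B)-\kappa(B)d^*|\le k\eta.
\end{equation}
If $\kappa(B)=1$, this follows from Claim~\ref{c3}. Suppose that $\kappa(B)=-1$. A chord of a long cycle creates a theta, and hence a shorter long cycle. So $G[B]$ has a long induced cycle, and Claim~\ref{c3} applies again. If $\kappa(B)=0$, then either $G[B]$ has a short odd cycle, and hence a short induced odd cycle, or it has no long cycle. In both cases $|a(B)|\le\eta$.

By \eqref{est1}, \eqref{est2} and Claims~\ref{c1} and~\ref{c6}, we have $|\xi(U)|\le(k^2+k3^k)\eta\,t(U)$. This completes Case 2.
\end{proof}

\subsection{Proof of Theorem~\ref{th1}}

For $0\le s\le1$, put $z_s=m\mu+s\delta$. For a connected set $B$, put
\[
z_{s,B}(Q)=
\begin{cases}
z_s(Q)-2\mu(Q),&\text{if }Q\cap N(B)\ne\emptyset,\\
z_s(Q),&\text{otherwise}.
\end{cases}
\]
By Lemma~\ref{treeform}, the numbers $(-1)^{|Q|-1}\mu(Q)$ and $(-1)^{|Q|-1}\delta(Q)$ are nonnegative, and $m|\mu(Q)|+|\delta(Q)|\le m\,t(Q)$. Also $\mu(\{v\})=1$ and $\delta(\{v\})=0$. Hence $z_s$ and $z_{s,B}$ are admissible. Define the positive numbers
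\[
\rho_s(U)=\frac{\Xi_{z_s}(V\setminus U)}{\Xi_{z_s}(V)},\qquad
\gamma_s(B)=\frac{\Xi_{z_{s,B}}(V\setminus B)}{\Xi_{z_s}(V)}.
\]
Expanding the products in $\Xi_{z_{s,B}}(V\setminus B)$ shows that $\gamma_s(B)=\sum_{U\supseteq B}\psi_B(U)\rho_s(U)$. Therefore \eqref{deriv} and \eqref{xi} give
\begin{equation}\label{split}
\frac d{ds}\log\Xi_{z_s}(V)=\sum_U\delta(U)\rho_s(U)=\sum_Ba(B)\gamma_s(B)+\sum_U\xi(U)\rho_s(U).
\end{equation}
We shall assign every nonzero term on the right to an induced cycle.

If $G[B]$ has a cycle, let $D(B)$ be an induced cycle attaining the minimum or maximum in the definition of $a(B)$. Then $a(B)=(-1)^{|D(B)|+1}d(D(B))$.

\begin{clm}\label{c7}
For every induced cycle $D$ of length $\ell$,
\[
\exp(-13\eps\ell)\le m^{\ell}\sum_{B:\,D(B)=D}\gamma_s(B)\le\exp(17\eps\ell).
\]
\end{clm}

Apply \eqref{deriv} on the segment from $z_s$ to $z_{s,B}$. By Lemmas~\ref{ratio} and~\ref{trees},
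\[
\left|\log\frac{\Xi_{z_{s,B}}(V\setminus B)}{\Xi_{z_s}(V\setminus B)}\right|
\le\sum_{Q\cap N(B)\ne\emptyset}2t(Q)(2/m)^{|Q|}
\le\Delta|B|\cdot\frac4m\exp(4\eps)\le5\eps|B|.
\]
Together with Lemma~\ref{ratio}, this gives $|\log(m^{|B|}\gamma_s(B))|\le13\eps|B|$. The term $B=V(D)$ yields the lower bound. Every $B$ in the sum contains $V(D)$ and has $t(B/V(D))\ge1$. So, by Lemma~\ref{trees},
\[
m^{\ell}\sum_{B:\,D(B)=D}\gamma_s(B)
\le\exp(13\eps\ell)\sum_{B\supseteq V(D)}t(B/V(D))\,(2/m)^{|B|-\ell}\le\exp(17\eps\ell).
\]
This proves the claim.

\medskip
If $\xi(U)\ne0$, then $U$ is connected and $\eta(U)>0$, by Proposition~\ref{key}. Among the short induced cycles $D$ of $G[U]$, let $D'(U)$ be one that maximizes $d(D)5^{-|D|}$. Its defect is positive by (D2).

\begin{clm}\label{c8}
Let $D=D'(U)$, $\ell=|D|$, $k=|U|$ and $j=k-\ell$. Then $j\ge1$, $\ell\le2j+2$ and
\[
|\xi(U)|\le4k^2\,9^k\,5^j\,d(D)\,t(U/V(D)).
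\]
\end{clm}

Since $D$ is short, $3\ell\le2(k+1)$, that is, $\ell\le2j+2$. As $\ell\ge3$, we get $j\ge1$. By (D2) and the choice of $D$, we have $\eta(U)\le k\,5^jd(D)$. In view of Proposition~\ref{key}, it remains to prove that $t(U)\le3^k\,t(U/V(D))$.

Suppose that a vertex $v\in U\setminus V(D)$ has $r\ge4$ neighbors on $D$. These neighbors divide $D$ into $r$ paths. Each path forms with $v$ an induced cycle of length at most $\ell-r+3$, and this cycle is short. By (D1) and the choice of $D$,
\[
d(D)\le r\,5^{3-r}d(D)<d(D),
\]
a contradiction. So every vertex of $U\setminus V(D)$ has at most three neighbors on $D$. Hence the degrees in $G[U]$ of the vertices of $D$ have sum at most $2\ell+3j\le3k$. Since $x\le3^{x/3}$ for every positive integer $x$, their product is at most $3^k$.

Now root a spanning tree of $G[U]$ at a fixed vertex of $D$, and delete the edge from every other vertex of $D$ to its parent. What remains is a forest counted by $t(U/V(D))$. This forest and the list of parents determine the tree, and there are at most $3^k$ such lists. This proves the claim.

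\begin{clm}\label{c9}
For every induced cycle $D$ of length $\ell$,
\[
m^{\ell}\sum_{U:\,D'(U)=D}|\xi(U)|\,\rho_s(U)\le2\cdot10^{12}\,\eps\,2^{-\ell}\,d(D).
\]
\end{clm}

Fix $j\ge1$ with $\ell\le2j+2$, and put $k=\ell+j$. Lemma~\ref{trees} with $y=1/(3\Delta)$ shows that the sum of $t(U/V(D))$ over all $U\supseteq V(D)$ with $|U|=k$ is at most $2^\ell(3\Delta)^j$. We also have $\rho_s(U)\le(2/m)^k$, and $k^2\le2^k$ because $k\ge4$. By Claim~\ref{c8}, the sets of size $k$ contribute to the left side at most
\begin{align*}
4\cdot36^k\,2^\ell(15\eps)^j\,d(D)
&=4\cdot2^{-\ell}\,144^\ell(540\eps)^j\,d(D)\\
&\le4\cdot144^2\cdot2^{-\ell}\,(144^2\cdot540\,\eps)^j\,d(D).
\end{align*}
Here $4\cdot144^2<10^5$ and $144^2\cdot540<1.2\cdot10^7$. Summing over $j\ge1$ proves the claim.

\medskip
By Claims~\ref{c7} and~\ref{c9}, the right side of \eqref{split} equals
\[
\sum_D(-1)^{|D|+1}\theta_D(s)\,d(D)\,m^{-|D|},
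\]
where each $\theta_D(s)$ is continuous in $s$ and, with $\ell=|D|$,
\[
\exp(-13\eps\ell)-2\cdot10^{12}\eps2^{-\ell}\le\theta_D(s)\le\exp(17\eps\ell)+2\cdot10^{12}\eps2^{-\ell}.
\]
Since $2^{-\ell}\le\exp(-13\eps\ell)$ and $2\cdot10^{12}\eps\le1/5$, both bounds lie between $\exp(-K\eps\ell)$ and $\exp(K\eps\ell)$. Integrate \eqref{split} over $0\le s\le1$, and put $\theta_D=\int_0^1\theta_D(s)\,ds$. By \eqref{poly}, the result is \eqref{main}. \qed

\section{Proof of Theorems~\ref{th2} and~\ref{th3}}\label{sec3}

We first reduce rigidity to a statement about full covers.

\begin{pro}\label{reduce}
Let $m$ exceed the maximum degree of $G$. Suppose that $P_{DP}(G,\cH)>P(G,m)$ for every full $m$-fold cover $\cH$ in which some induced cycle has positive defect. Then $G$ is $m$-rigid.
\end{pro}

\begin{proof}
If all induced cycles of a full cover have defect $0$, then so do all cycles, by (D2). Renaming the colors along a spanning forest then shows that the cover is canonical. So every full cover has at least $P(G,m)$ colorings, with equality only if it is canonical.

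If $\cH$ is not full, extend it to a full cover $\cH'$. Two colors that are matched in $\cH'$ but not in $\cH$ can be extended greedily to an $\cH$-coloring. Hence $P_{DP}(G,\cH)>P_{DP}(G,\cH')\ge P(G,m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
If $G$ has no even hole, then neither do its induced subgraphs. For each of them, all terms in \eqref{main} are nonnegative, and an induced cycle of positive defect gives a positive term. So (i) implies (iii), by Proposition~\ref{reduce}. Clearly (iii) implies (ii).

Finally, cover an even cycle with a transposition on one edge and the identity on the others. By \eqref{main}, the cycle belongs to $\DPl$. So (ii) implies (i).
\end{proof}

We do not know whether Theorem~\ref{th2} needs any lower bound on $m$.

\begin{prob}\label{prob2}
If $G$ has no even hole, is $P_{DP}(G,m)=P(G,m)$ for every positive integer $m$?
\end{prob}

A positive answer would make the chromatic number, the list chromatic number and the DP-chromatic number equal for these graphs. Here is some evidence. Suppose that every $\pi_{uv}$ is the identity or one fixed involution $\iota$. Group the colorings by the orbit of $\iota$ used at each vertex. In a proper coloring of a graph with no even hole, the vertices that use one orbit induce a forest, and every full cover of a forest is canonical. So such a cover has at least $P(G,m)$ colorings, for every $m$.

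\begin{proof}[Proof of Theorem~\ref{th3}]
The graph $G$ is fixed, so $\theta_D=1+O(1/m)$ in \eqref{main}, uniformly over all full $m$-fold covers.

Let $\ell$ be the least length of an essential even cycle, with $\ell=\infty$ if there is none. Let $\cD$ consist of the induced cycles shorter than $\ell$ and the inessential induced cycles of length $\ell$. For a full cover, let $M$ be the maximum of $d(D)m^{-|D|}$ over $D\in\cD$, with $M=0$ if $\cD$ is empty. We first show that for all large $m$ and all full $m$-fold covers,
\begin{equation}\label{low}
\sum_{D\in\cD}(-1)^{|D|+1}\theta_D\,d(D)\,m^{-|D|}\ge M/4.
\end{equation}

Each even cycle $C\in\cD$ is inessential. So in the fundamental group of $G$ it is a product of conjugates of shorter cycles and their inverses. Fix one such product for each $C$. By (D1) and (D2), there is a constant $A=A(G)$ such that, in every full cover, $d(C)\le A\,d(D)$ for some induced cycle $D$ shorter than $C$. This cycle $D$ belongs to $\cD$, and so $d(C)m^{-|C|}\le AM/m$.

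If $M>0$ and $m>A$, it follows that $M$ is attained by an odd cycle. For large $m$ every $\theta_D$ lies in $[1/2,2]$, and there are at most $2^n$ induced cycles. So the left side of \eqref{low} is at least $M/2-2^{n+1}AM/m$. This proves \eqref{low}.

(i) Here $\cD$ contains all induced cycles. The result follows from \eqref{main}, \eqref{low} and Proposition~\ref{reduce}.

(ii) Let $h$ be even, and let $\varphi$ be a homomorphism from $\Gamma_h(G)$ to a finite group $F$. Suppose that exactly $N_\varphi\ge1$ cycles of length $h$ have nontrivial image. These cycles are essential, and hence induced.

Let $F$ act freely on $|F|\lfloor m/|F|\rfloor$ points of $[m]$ and fix the other points. This gives an action of the fundamental group of $G$ on $[m]$. It is the holonomy of a full cover $\cH$: put the identity on the edges of a spanning tree, and put on every other edge the permutation of the corresponding generator.

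In $\cH$, all cycles shorter than $h$ have defect $0$. The $N_\varphi$ cycles above have defect $m-O(1)$, and the other cycles of length $h$ have defect $0$. Every defect is at most $m$. So \eqref{main} gives
\begin{equation}\label{up}
\log\frac{P_{DP}(G,\cH)}{P(G,m)}=-N_\varphi\,m^{1-h}+O(m^{-h}).
\end{equation}
This is negative for all large $m$.

(iii) Take the product of $N$ homomorphisms, one detecting each essential cycle of length $\ell$. Then \eqref{up} holds with $h=\ell$ and $N_\varphi=N$.

For the opposite bound, consider any full cover. The cycles in $\cD$ contribute a nonnegative amount to \eqref{main}, by \eqref{low}. The essential cycles of length $\ell$ contribute at least $-Nm^{1-\ell}-O(m^{-\ell})$, and the longer cycles contribute $O(m^{-\ell})$. Hence
\[
\log\frac{P_{DP}(G,m)}{P(G,m)}=-Nm^{1-\ell}+O(m^{-\ell}).
\]
Since $P(G,m)=m^n+O(m^{n-1})$, this gives \eqref{gap}.
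\end{proof}

\noindent{\bf Remark}. We explain how the earlier results follow. The condition for $\DPs$ in \cite{ZD23} covers those of \cite{DY,MT}. It asks for a spanning tree $T$, an ordering $e_1,\dots,e_q$ of the other edges, and odd cycles $C_1,\dots,C_q$ of nondecreasing length, such that $C_i$ is a shortest cycle through $e_i$ and lies in $T+e_1+\dots+e_i$. Let $C$ be an even cycle, and let $e_i$ be the last of these edges on $C$. Then $C_1,\dots,C_i$ are shorter than $C$, and they successively kill the generators $e_1,\dots,e_i$ of the fundamental group. So $C$ is inessential, and part (i) applies.

Next, let $E_0$ be a set of edges, and suppose that a shortest cycle with an odd number of edges in $E_0$ has even length. This cycle is not a sum of shorter cycles, so $G\in\DPl$ by part (ii). This was proved in \cite{DY} for $|E_0|=1$, and in \cite{ZD23} under an additional hypothesis on orientations of $E_0$. Finally, for a connected graph of even girth, part (iii) is the formula of \cite{KMSU}.

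\section{Proof of Theorems~\ref{th4} and~\ref{th5}}\label{sec4}

Both proofs replace the short cycles by a family with simple intersections. Perturbing the edge lengths for this purpose is a familiar device in work on minimum cycle bases; see \cite{HM}.

\begin{pro}\label{geo}
Let $C$ be an essential cycle of length $\ell$ in a connected graph $G$. There is a family $\cC$ of cycles shorter than $\ell$ with the following properties:
\begin{enumerate}
\item[(i)] every cycle shorter than $\ell$ is a sum of members of $\cC$, and becomes null-homotopic when discs are attached along the members of $\cC$;
\item[(ii)] any two distinct members of $\cC\cup\{C\}$ are disjoint or meet in a path, possibly a single vertex.
\end{enumerate}
\end{pro}

\begin{proof}
List the edges of $G$ as $e_1,\dots,e_q$, starting with the edges of $C$. Give $e_i$ the weight $1+2^{i-q-1}$. Distinct edge sets have distinct weights, and a lighter set never has more edges than a heavier one. Call a cycle \emph{geodesic} if it contains the lightest path between any two of its vertices. The intersection of two geodesic cycles contains the lightest path between any two of its vertices, so it is connected or empty. Let $\cC$ be the family of geodesic cycles shorter than $\ell$.

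Suppose that a cycle $A$ is not geodesic. Some lightest path between two of its vertices leaves $A$. This path has a subpath $R$ whose ends are on $A$ and which has no edge or inner vertex on $A$. The path $R$ is the lightest path between its ends, so it is lighter than both arcs of $A$ between them. Thus $A\cup R$ is a theta whose other two cycles are lighter than $A$. Property (i) follows by induction on the weight.

If this happened for $A=C$, then $R$ would have fewer edges than both arcs, since the edges of $C$ come first in the list. The other two cycles of the theta would be shorter than $C$, and $C$ would be inessential. So $C$ is geodesic, and (ii) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th4}]
A cycle that is not a sum of shorter cycles is detectable, and hence essential. For the converse, suppose that an essential cycle $C$ of length $\ell$ is a sum of shorter cycles. Take $\cC$ from Proposition~\ref{geo}. Then some family $\cS\subseteq\cC\cup\{C\}$ contains $C$ and has sum zero.

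Embed $G$ in the plane, and let $\Omega(A)$ be the closed disc bounded by a cycle $A$. For distinct $A,A'\in\cS$, the set $A'\setminus A$ is connected, so it lies entirely inside or entirely outside $A$. The same holds with $A$ and $A'$ exchanged. Hence $\Omega(A)$ and $\Omega(A')$ are nested or have disjoint interiors.

The \emph{depth} of $A\in\cS$ is the number of members of $\cS$ whose discs contain $\Omega(A)$, including $A$ itself. The \emph{children} of $A$ are the members whose discs are maximal among those properly contained in $\Omega(A)$. Every edge lies on an even number of members of $\cS$, so every face of $G$ lies in an even number of their discs. Therefore, if $A$ has odd depth, every face inside $A$ lies inside a child of $A$. So $\Omega(A)$ is the union of the discs of its children.

If $C$ has odd depth, apply this with $A=C$. If $C$ has even depth, then $C$ is a child of some $A$ of odd depth. On the sphere, the closed exterior of $C$ is then the union of the closed exterior of $A$ and the discs of the other children of $A$.

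In both cases, $C$ bounds a closed disc that is a union of closed discs with disjoint interiors, each bounded by a member of $\cC$. Map each of these discs onto the corresponding $2$-cell of $X_\ell(G)$, keeping its boundary fixed. This gives a null-homotopy of $C$, a contradiction.

Thus the essential cycles are exactly those that are not sums of shorter cycles, and all of them are detectable. By the greedy algorithm for matroids, a minimum cycle basis has a member of length $\ell$ if and only if some cycle of length $\ell$ is not a sum of shorter cycles. The remaining assertions follow from Theorem~\ref{th3}.
\end{proof}

For Theorem~\ref{th5} we use three known results. Embeddings and discs are piecewise linear. An embedding of a graph in $S^3$ is \emph{flat} if every cycle bounds a disc whose interior is disjoint from the graph.
\begin{enumerate}
\item[(a)] Every linklessly embeddable graph has a flat embedding (Robertson, Seymour and Thomas \cite{RST95}).
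\item[(b)] In a flat embedding, let $A_1,\dots,A_r$ be cycles whose pairwise intersections are connected or empty. Then they bound discs whose interiors are disjoint from each other and from the graph (B\"ohme \cite{Boh}; see also \cite{RST93}).
\item[(c)] The fundamental group of a compact $3$-manifold is residually finite: every nontrivial element has nontrivial image in some finite quotient (Hempel \cite{Hem} together with geometrization; see \cite{AFW}).
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{th5}]
Let $C$ be an essential cycle of length $\ell$, and take $\cC$ from Proposition~\ref{geo}. Let $X$ be the complex obtained from $G$ by attaching discs along the members of $\cC$. By property (i), its fundamental group is $\Gamma_\ell(G)$. By property (ii), together with (a) and (b), it embeds in $S^3$. A regular neighborhood of $X$ is a compact $3$-manifold with the same fundamental group. So $\Gamma_\ell(G)$ is residually finite by (c), and $C$ is detectable. The remaining assertions follow from Theorem~\ref{th3}.
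\end{proof}

Dong and Yang also asked whether $\DPa$ and $\DPs$ are closed under gluing two graphs along a clique \cite[Problem 6]{DY}. Every induced cycle of the glued graph lies in one of the two pieces, so gluing creates no essential even cycle if the pieces have none. By Theorems~\ref{th3} and~\ref{th5}, the answer is yes whenever both pieces are linklessly embeddable.

\begin{prob}
Does the criterion of Theorem~\ref{th4}, in terms of a minimum cycle basis, hold for all linklessly embeddable graphs?
\end{prob}

\section{Proof of Theorem~\ref{th6}}\label{sec5}

For a full cover, let $T$ be the sum of the defects of all triangles. Once the colors are named, let $d(\pi_e)$ be the number of points moved by the permutation on the edge $e$.

\begin{pro}\label{dense}
Let $G$ have order $n$, and let $\lambda>0$. Suppose that in every full cover of $G$ the colors can be named so that $\sum_{e\in E(G)}d(\pi_e)\le\lambda T$. Then $G$ is $m$-rigid for all $m\ge\max\{Kn,\,5000\lambda n^2\}$.
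\end{pro}

\begin{proof}
Consider a full $m$-fold cover $\cH$ in which some cycle has positive defect. Then $T>0$. Every cycle $D$ satisfies $d(D)\le\sum_{e\in E(D)}d(\pi_e)$, and each edge lies on at most $n^{\ell-2}$ cycles of length $\ell$. Since $3^{-|D|}\le\theta_D\le3^{|D|}$, Theorem~\ref{th1} gives
\[
\log\frac{P_{DP}(G,\cH)}{P(G,m)}
\ge\frac{T}{27m^3}-\lambda T\sum_{\ell\ge4}n^{\ell-2}\Bigl(\frac3m\Bigr)^{\ell}
\ge\frac{T}{m^3}\Bigl(\frac1{27}-\frac{162\lambda n^2}{m}\Bigr)>0.
\]
Now apply Proposition~\ref{reduce}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th6}]
(i) Put $\alpha=1/40$. By the Chernoff bound and a union bound, almost all graphs of order $n$ have the property that every set of at most five vertices has at least $\alpha n$ common neighbors. Let $G$ be such a graph, and fix a full cover.

Choose a vertex $r$ uniformly at random. For each vertex $v$, independently choose a uniformly random common neighbor $x_v$ of $r$ and $v$. Let $g_v$ be the holonomy of the walk $r\,x_v\,v$. Rename the colors so that the permutation on each edge $uv$ becomes $g_u\pi_{uv}g_v^{-1}$. This is the original holonomy of the closed walk $r\,x_u\,u\,v\,x_v\,r$.

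For each edge $uv$, choose a uniformly random common neighbor $h$ of the vertices of this walk. By (D1), the defect of the walk is at most the sum of the defects of the five triangles that $h$ forms with its edges.

For a fixed edge $uv$, each value of $(r,x_u,x_v,h)$ has probability at most $\alpha^{-3}n^{-4}$. Now sum over all values of $(u,v,r,x_u,x_v,h)$. Each of the five triangles involves three of these six coordinates, so it contributes at most $6Tn^3$ to the sum. Hence the expected value of $\sum_ed(\pi_e)$ after renaming is at most $30T/(\alpha^3n)$.

So Proposition~\ref{dense} applies with $\lambda=30/(\alpha^3n)$. For this value, $5000\lambda n^2\le Kn$.

(ii) Let $h$ be a dominating vertex, and name the colors so that all edges at $h$ carry the identity. Then $\sum_ed(\pi_e)$ is the sum of the defects of the triangles through $h$. For at least one of the $p$ dominating vertices, this sum is at most $3T/p$. So Proposition~\ref{dense} applies with $\lambda=3/p$, and $Kn^2/p$ is at least both $Kn$ and $5000\lambda n^2$.

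For sharpness, let $G$ be the join of $K_p$ and $K_{b,b}$, which has order $n=p+2b$. Put a transposition on one edge of $K_{b,b}$ and the identity on all other edges. The induced cycles through that edge are $p$ triangles and $(b-1)^2$ cycles of length four. Each has defect $2$, and all other induced cycles have defect $0$. For $m\ge Kn$, Theorem~\ref{th1} gives
\[
\log\frac{P_{DP}(G,\cH)}{P(G,m)}\le\frac{2\cdot3^3p}{m^3}-\frac{2(b-1)^2}{3^4m^4}.
\]
Thus $P_{DP}(G,m)<P(G,m)$ whenever $Kn\le m<(b-1)^2/(3^7p)$. If $p/n$ is at most a sufficiently small absolute constant, this range contains integers of order $n^2/p$.
\end{proof}

The last example, with $p=1$, also shows that the linear threshold of Theorem~\ref{th2} does not extend to all graphs in $\DPs$.

\end{document}
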